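\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mv}[1]{\bm{#1}}
\newcommand{\T}{^{\top}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\title{Uniformly well-conditioned stage-parallel preconditioners\\ for Gauss and Radau methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $s$ stages of a fully implicit Runge--Kutta method can be computed in parallel by diagonalizing its Butcher matrix, but the eigenvectors become severely ill-conditioned as $s$ grows. We remove this obstacle for the Gauss and Radau methods by moving the alpha-circulant idea behind ParaDiag and ParaOpt preconditioners inside a single time step. Feeding the end value back to the start of the step with weight $\alpha$ changes the Gauss matrix by rank one. We prove that the eigenvector condition number of the resulting matrix is at most $|\alpha|^{-3}$ for every $s$ when $1/3\le|\alpha|<1$, and that it tends to $|\alpha|^{-1}$ as $s\to\infty$. The choice $\alpha=-1/3$ gives a stage-parallel iteration with convergence factor at most $1/3$ for Gauss and $0.76$ for Radau methods. These factors hold for every number of stages, every step size and every dissipative linear problem, including hyperbolic ones. Uniform convergence persists when the decoupled systems are solved to a relative accuracy of order $1/s$. Their shifts are complex, and we show that well-conditioned stationary iterations with real shifts cannot converge uniformly in $s$. For Gauss methods, the construction extends to any number of simultaneous time steps.
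\end{abstract}

\noindent\textbf{Key words.} Implicit Runge--Kutta methods, preconditioning, diagonalization, parallel-in-time

\smallskip
\noindent\textbf{MSC codes.} 65L06, 65F08, 65F35, 65Y05, 30J10

\section{Introduction}\label{sec:intro}

This paper concerns the linear systems that arise when the initial-value problem
\begin{equation}\label{eq:ivp}
 \mv y'(t)=-K\mv y(t)+\mv F(t),\qquad \mv y(0)=\mv y_0
\end{equation}
is integrated with a fully implicit Runge--Kutta method. The matrix $K\in\mathbb C^{M\times M}$ is typically a large spatial discretization. We ask only that $K+K^*$ be positive semidefinite, which allows diffusion, advection and wave problems. In a step of size $\Delta t$ with an $s$-stage tableau $(A,\mv b,\mv c)$, the stage values $\mv Y_i$ satisfy
\begin{equation}\label{eq:stages}
 \mv Y_i=\mv y_0+\sum_{j=1}^sA_{ij}(\mv F_j-Z\mv Y_j),\qquad Z:=\Delta tK,\quad \mv F_j:=\Delta t\,\mv F(c_j\Delta t).
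\end{equation}
We treat the \emph{Gauss} methods, of order $2s$, and the \emph{Radau} IA and IIA methods, of order $2s-1$. The same system matrices govern continuous and discontinuous Galerkin time stepping for \eqref{eq:ivp}.

Butcher \cite{Butcher} observed that diagonalizing $A$ splits \eqref{eq:stages} into $s$ independent systems with matrices $I+\lambda_jZ$. The eigenvector matrix amplifies every error made in those systems, and its conditioning deteriorates so quickly that the approach is confined to small $s$ \cite{DM,KSWX}. This raises the question that we answer here. \emph{Can \eqref{eq:stages} be solved by rounds of $s$ independent shifted systems, with both the number of rounds and the conditioning of the transformation bounded independently of $s$, $\Delta t$ and $K$?}

Many preconditioners replace $A$ by a simpler matrix, which may be diagonal \cite{HS,MNS}, triangular \cite{Munch}, or built from a singular value decomposition \cite{LBMP}; see \cite{OR} for a recent analysis on wave equations. The emphasis there is on robustness in the mesh and step size for a given $s$. Southworth, Krzysik, Pazner and De Sterck \cite{SKPD} allow general dissipative $K$, but they work through the eigenvalues of $A$ sequentially and their bounds depend weakly on $s$. Smears \cite{Smears} obtained degree-independent bounds for discontinuous Galerkin time stepping when $K$ is symmetric positive definite. For general dissipative $K$, the question has, to our knowledge, remained open.

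Our starting point is the ParaOpt preconditioner of Bouillon, Samaey and Meerbergen \cite{BSM}. Like the ParaDiag methods that it builds on \cite{GW,WZZ}, it couples the last time interval to the first with a weight $\alpha$. This low-rank change turns a non-diagonalizable shift into an \emph{alpha-circulant} matrix, whose eigenvector condition number is at most $1/|\alpha|$ for any number of intervals. We apply the same coupling to the stages of one step. The resulting matrix is not circulant, and the difficulty is to control its eigenvectors. Two earlier works come closest. \v{C}aklovi\'c, Speck and Frank \cite{CSF} diagonalize rank-one modifications of Radau matrices inside ParaDiag and characterize diagonalizability through a discriminant, which they evaluate for two and three stages. Durastante and Mazza \cite{DM} diagonalize a skew-symmetric low-rank modification of the Butcher matrix, corresponding to $\alpha=-1$ below, and correct the result with a sequential Krylov solver.

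Section~\ref{sec:alg} formulates the preconditioner. Section~\ref{sec:results} states our bounds on its conditioning and convergence, together with a lower bound for real shifts, and section~\ref{sec:steps} extends the Gauss case to many steps. The main proofs are deferred to sections~\ref{sec:proofcond} and~\ref{sec:proofconv}. We conclude in section~\ref{sec:concl}.

\section{The stage-parallel algorithm}\label{sec:alg}

We use the $W$-transformation \cite[section IV.5]{HW}. Let $W_{ik}$ be the value at $c_i$ of the orthonormal Legendre polynomial of degree $k-1$ on $[0,1]$. For Gauss and Radau methods, $W\T\diag(\mv b)W=I$ and
\begin{equation}\label{eq:X}
 X:=W^{-1}AW=S+\tfrac12\mv e_1\mv e_1\T+\theta\,\mv e_s\mv e_s\T .
\end{equation}
The constant $\theta$ is given in Table~\ref{tab:par}. The only non-zero entries of $S$ are
\[
 S_{k+1,k}=-S_{k,k+1}=\xi_k:=\bigl((4k-2)(4k+2)\bigr)^{-1/2},\qquad 1\le k<s.
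\]

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc}
 & $\theta$ & $\omega$ & $\rho$\\ \hline
 Gauss & $0$ & $2/3$ & $1/3$\\
 Radau IA and IIA & $1/(4s-2)$ & $1/3$ & $\sqrt{31/54}<0.76$
\end{tabular}
\caption{The constant $\theta$, the relaxation parameter $\omega$ and the convergence bound $\rho$}
\label{tab:par}
\end{table}

\begin{remark}[Notation and norms]
We omit Kronecker products with identity matrices. A matrix such as $X$ acts on the stage index and $Z$ acts on the spatial index, so $XZ=ZX$ stands for $X\otimes Z$, and $\mv e_1\mv y_0$ for $\mv e_1\otimes\mv y_0$. All unmarked norms are Euclidean. For $\mv x:=W^{-1}(\mv Y_i)_i$ we have $\|\mv x\|^2=\sum_ib_i\|\mv Y_i\|^2$, so errors and condition numbers are measured in the discrete $L^2$ norm in time.
\end{remark}

With $\mv f:=W^{-1}(\mv F_i)_i$, the stage equations and the value at the end of the step are
\begin{equation}\label{eq:sys}
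 \cA\mv x:=(I+XZ)\mv x=\mv e_1\mv y_0+X\mv f,\qquad \mv y_1=\mv y_0+\mv e_1\T(\mv f-Z\mv x).
\end{equation}
Suppose that in the Gauss method we prescribe $\mv y_0-\alpha\mv y_1$ instead of $\mv y_0$. Eliminating $\mv y_0$ and $\mv y_1$ leaves a system with matrix $P(\alpha):=I+X(\alpha)Z$, where
\begin{equation}\label{eq:Xalpha}
 X(\alpha):=X(0)+\frac{\alpha}{1-\alpha}\mv e_1\mv e_1\T=S+\frac{1+\alpha}{2(1-\alpha)}\mv e_1\mv e_1\T
\end{equation}
and $X(0)$ is the Gauss matrix in \eqref{eq:X}. For Gauss and Radau methods alike, we precondition with
\[
 P:=I+\tilde XZ,\qquad \tilde X:=X(-\tfrac13)=S+\tfrac14\mv e_1\mv e_1\T .
\]
For Gauss methods, this amounts to replacing $A$ by $A-\frac14\mv 1\mv b\T$. The iteration is
\begin{equation}\label{eq:iter}
 \mv x^0=P^{-1}(\mv e_1\mv y_0+\tilde X\mv f),\qquad
 \mv x^{m+1}=\mv x^m+\omega P^{-1}\mv r^m,\qquad
 \mv r^m:=\mv e_1\mv y_0+X\mv f-\cA\mv x^m,
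\end{equation}
and we write $\mv y_1^m:=\mv y_0+\mv e_1\T(\mv f-Z\mv x^m)$. Algorithm~\ref{alg:prec} applies $P^{-1}$. It uses the sign matrix $J:=\diag(1,-1,1,\dots)$ to normalize the eigenvectors, which depend only on $s$.

\begin{algorithm}[ht]
\caption{Stage-parallel application of $P^{-1}$}\label{alg:prec}
\textbf{Input:} a vector $\mv r$ and the decomposition $\tilde X=V\diag(\lambda_j)V^{-1}$ with $V\T JV=I$\\
\textbf{Output:} the vector $\mv u=P^{-1}\mv r$
\begin{algorithmic}[1]
\State Transform $\widehat{\mv r}=V\T J\mv r$.
\State Solve the independent systems $(I+\lambda_jZ)\widehat{\mv u}_j=\widehat{\mv r}_j$, $j=1,\dots,s$.
\State Transform back, $\mv u=V\widehat{\mv u}$.
\end{algorithmic}
\end{algorithm}

\section{Conditioning and convergence}\label{sec:results}

Section~\ref{sec:setting} fixes the setting and collects properties of the Gauss stability function. The main theorems follow in section~\ref{sec:main} and are discussed in section~\ref{sec:interp}.

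\subsection{The dissipative setting}\label{sec:setting}

\begin{assumption}\label{ass:diss}
The matrix $Z+Z^*$ is positive semidefinite.
\end{assumption}
\begin{proof}[Implications]
Let $|\alpha|<1$. The Hermitian parts of $X$ and $X(\alpha)$ dominate a positive multiple of $\mv e_1\mv e_1\T$. Both matrices are tridiagonal with non-zero off-diagonals, so their eigenvectors have a non-zero first entry. Their eigenvalues therefore have positive real part, and $\cA$ and $P(\alpha)$ are invertible.

We also have the matrix-valued von Neumann inequality, which follows from the unitary dilation of the Cayley transform of $Z$ \cite[chapter I]{SNF}. If a matrix-valued rational function $\Phi$ is bounded on $\Re z\ge0$, then
\begin{equation}\label{eq:vN}
 \|\Phi(Z)\|\le\sup_{y\in\mathbb R}\|\Phi(\iu y)\| .
\end{equation}
This reduces norm estimates to imaginary scalars, whether or not $Z$ is diagonalizable.
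\end{proof}

The determinant of the leading $k\times k$ block of $I+zX(0)$ is the Pad\'e polynomial \cite[sections IV.3 and IV.5]{HW}
\[
 Q_k(z)=\sum_{i=0}^k\frac{k!\,(2k-i)!}{(2k)!\,i!\,(k-i)!}z^i,\qquad\text{and we set}\qquad B_k(z):=\frac{(2k)!}{k!}z^{-k}Q_k(z).
\]
Since $X(0)-\mv e_1\mv e_1\T=-X(0)\T$, one Gauss step for $y'=-zy$ with $\Delta t=1$ multiplies $y_0$ by
\begin{equation}\label{eq:phi}
 \varphi(z):=1-z\,\mv e_1\T(I+zX(0))^{-1}\mv e_1=\frac{Q_s(-z)}{Q_s(z)}=(-1)^s\frac{B_s(-z)}{B_s(z)} .
\end{equation}
This is a Blaschke product of degree $s$ for the right half-plane. Define $N:=s(s+1)$,
\[
 \mu_{s,k}:=\binom{2k}{k}\prod_{i=0}^{k-1}\bigl(N-i(i+1)\bigr)\quad(0\le k\le s),\qquad \Omega_s(z):=B_s(z)B_s(-z).
\]
The numbers $\mu_{s,k}$ are positive and non-decreasing in $s$, and $\mu_{s,k+1}\le4N\mu_{s,k}$.

\begin{lemma}\label{lem:product}
We have the identities
\begin{gather}
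 B_s(w)B_s(w')=\sum_{k=0}^s\mu_{s,k}(ww')^{-k}Q_k(w+w'),\label{eq:product}\\
 \Omega_s(z)=\sum_{k=0}^s\mu_{s,k}(-z^2)^{-k},\qquad -\frac{\varphi'(z)}{\varphi(z)}=1-\frac1{\Omega_s(z)} .\label{eq:logder}
\end{gather}
In particular, for real $y\ne0$, the quantity $|B_s(\iu y)|^2=\Omega_s(\iu y)$ increases with $s$.
\end{lemma}
\begin{proof}
See appendix~\ref{app:product}.
\end{proof}

\begin{lemma}\label{lem:crit}
There are numbers $\eta_s\ge\log3$ with $\eta_s\to\infty$ such that $|\varphi(w)|\le\E^{-2\eta_s}$ whenever $\Re w>0$ and $\varphi'(w)=0$.
\end{lemma}
\begin{proof}
See appendix~\ref{app:crit}.
\end{proof}

\subsection{Main results}\label{sec:main}

Let $\kappa_s(\alpha)$ be the infimum of $\|V\|\|V^{-1}\|$ over all eigenvector matrices $V$ of $X(\alpha)$.

\begin{theorem}\label{thm:cond}
Let $s\ge1$ and let $\alpha\in\mathbb C$ satisfy $1/3\le|\alpha|<1$. Then $X(\alpha)$ has distinct eigenvalues and an eigenvector matrix $V$ with $V\T JV=I$, for which
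\begin{equation}\label{eq:cond}
 \kappa_s(\alpha)\le\|V\|\|V^{-1}\|=\|V\|^2\le|\alpha|^{-3}.
\end{equation}
Moreover, $\lim_{s\to\infty}\kappa_s(\alpha)=|\alpha|^{-1}$ for every fixed $\alpha$ with $0<|\alpha|<1$.
\end{theorem}
\begin{proof}
The proof occupies section~\ref{sec:proofcond}.
\end{proof}

The transformation in Algorithm~\ref{alg:prec} thus has condition number at most $27$ for every $s$.

\begin{theorem}\label{thm:conv}
Let Assumption~\ref{ass:diss} hold. For a Gauss or Radau method with any number of stages, and with $\omega$ and $\rho$ from Table~\ref{tab:par}, the iteration \eqref{eq:iter} satisfies
\[
 \max\bigl\{\|\mv x^m-\mv x\|,\ \|\mv y_1^m-\mv y_1\|\bigr\}\le15\,\rho^m\bigl(\|\mv y_0\|+\|\mv f\|\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:inexact}
In the setting of Theorem~\ref{thm:conv}, suppose that step 2 of Algorithm~\ref{alg:prec} returns arbitrary vectors with
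\[
 \|(I+\lambda_jZ)\widehat{\mv u}_j-\widehat{\mv r}_j\|\le\varepsilon\|\widehat{\mv r}_j\|,\qquad \varepsilon\le10^{-4}/s .
\]
Then
\[
 \max\bigl\{\|\mv r^m\|,\ \|\mv y_1^m-\mv y_1\|\bigr\}\le16\cdot0.81^m\bigl(\|\mv y_0\|+\|\mv f\|\bigr).
\]
\end{theorem}
\begin{proof}
Both theorems are proved in section~\ref{sec:proofconv}.
\end{proof}

\subsection{Interpreting the results}\label{sec:interp}

The parameter $\alpha$ connects two known extremes. At $\alpha=0$ we recover Butcher's transformation for the Gauss method, which is exact but ill-conditioned. For $|\alpha|=1$ and $\alpha\ne1$, the matrix $X(\alpha)$ is skew-Hermitian and perfectly conditioned, but $P(\alpha)$ can be singular when $K$ has imaginary eigenvalues. In between, conditioning and convergence are both uniform in $s$. The limit $1/|\alpha|$ is the same as for alpha-circulant matrices of growing size. Some lower limit on $|\alpha|$ is needed in \eqref{eq:cond}, as the two-stage method shows.

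\begin{example}[Two stages]
Let $s=2$, let $-1<\alpha<1$ and put $\vartheta=(1+\alpha)/(2-2\alpha)$. The traceless part of $X(\alpha)$ is orthogonally similar to an antidiagonal matrix with entries $\vartheta/2\pm\xi_1$. Hence
\[
 \kappa_2(\alpha)^2=\frac{1+\sqrt3\vartheta}{|1-\sqrt3\vartheta|} .
\]
This gives $\kappa_2(0)\approx3.73$ and $\kappa_2(-1/3)\approx1.59$. At $\alpha=7-4\sqrt3\approx0.072$, the matrix is not diagonalizable.
\end{example}

The shifts $\lambda_j$ are complex in general, whereas many stage-parallel preconditioners are designed to have real ones. For oscillatory problems, that design rules out a result like Theorem~\ref{thm:conv}.

\begin{proposition}\label{prop:real}
There is an absolute constant $c>0$ with the following property. Run \eqref{eq:iter} for the Gauss method with $M=1$, $y_0=1$ and $\mv f=\mv 0$, with any $\omega$, and with $\tilde X$ replaced by any diagonalizable matrix $\widehat X$ with positive eigenvalues, both chosen independently of $Z$. Let $\Lambda\ge2$ bound $|\omega|$, the reciprocals of these eigenvalues, and the condition number of an eigenvector matrix of $\widehat X$. If $m\ge1$ and $|y_1^m-y_1|\le1/2$ for all $Z\in\iu\mathbb R$, then $m\ge cs/\log\Lambda$.
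\end{proposition}
\begin{proof}
See appendix~\ref{app:real}.
\end{proof}

Even if $\Lambda$ is allowed to grow polynomially with $s$, such an iteration needs at least a constant times $s/\log s$ rounds.

\section{Parallelism across the steps}\label{sec:steps}

For Gauss methods, Theorem~\ref{thm:cond} combines with the usual alpha-circulant diagonalization. Stack the unknowns of $L$ equal steps, let $\Sigma$ be the $L\times L$ matrix with ones strictly below the diagonal and zeros elsewhere, and set
\[
 \mv e:=\mv 1\otimes\mv e_1,\qquad X_L(\alpha):=I_L\otimes X(0)+\Sigma\otimes\mv e_1\mv e_1\T+\beta\,\mv e\mv e\T,\qquad\beta:=\frac{\alpha}{1-\alpha}.
\]
The all-at-once system is \eqref{eq:sys} with $(X,\mv e_1,\mv y_1)$ replaced by $(X_L(0),\mv e,\mv y_L)$. We make the same replacements in \eqref{eq:iter}, and take $X_L(\alpha)$ for $\tilde X$ and $\omega=(1-|\alpha|^2)/(1-\alpha)$. Each iteration then consists of $sL$ independent shifted systems. The convergence statement below is a relaxed variant of the known factor $\alpha/(1-\alpha)$ \cite{GW,WZZ}; what is new is the conditioning.

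\begin{theorem}\label{thm:steps}
Let $s,L\ge1$ and $3^{-L}\le|\alpha|<1$. Then $X_L(\alpha)$ has an eigenvector matrix with condition number at most $|\alpha|^{-1-2/L}$. Under Assumption~\ref{ass:diss}, the iterate $\mv x^m$ is the exact Gauss solution for an initial value $\mv y_0-\mv g^m$ with
\[
 \|\mv g^m\|\le\frac{|\alpha|^{m+1}}{1-|\alpha|}\|\mv y_L-\mv y_0\| .
\]
\end{theorem}
\begin{proof}
Let $C$ have ones on its first subdiagonal, $\alpha$ in its top-right corner, and zeros elsewhere. Then $C^L=\alpha I$ and
\[
 \Sigma+\beta\mv 1\mv 1\T=(C+\dots+C^L)/(1-\alpha)=C(I-C)^{-1}.
\]
As in \cite{BSM}, a diagonally scaled Fourier matrix with condition number $|\alpha|^{-(L-1)/L}$ diagonalizes $C$, and the eigenvalues are the $L$th roots $\alpha_l$ of $\alpha$. This transformation takes $X_L(\alpha)$ to the direct sum of the $X(\alpha_l)$. By Theorem~\ref{thm:cond}, these have eigenvector matrices with $\|V_l\|=\|V_l^{-1}\|\le|\alpha|^{-3/(2L)}$, which proves the first claim.

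Write $\cA=I+X_L(0)Z$ and $P=\cA+\beta\mv e\mv e\T Z$. Solving the homogeneous problem shows that $\mv e\T Z\cA^{-1}\mv e=I-\varphi(Z)^L$. It follows that
\[
 \cA P^{-1}\mv e=(1-\alpha)\,\mv e\,\bigl(I-\alpha\varphi(Z)^L\bigr)^{-1}.
\]
Since $P(\mv x-\mv x^0)=-\beta\mv e(\mv y_L-\mv y_0)$, we obtain $\mv r^m=\mv e\mv g^m$ with
\[
 \mv g^0=-\alpha\bigl(I-\alpha\varphi(Z)^L\bigr)^{-1}(\mv y_L-\mv y_0),\qquad
 \mv g^{m+1}=\alpha\bigl(\bar\alpha I-\varphi(Z)^L\bigr)\bigl(I-\alpha\varphi(Z)^L\bigr)^{-1}\mv g^m .
\]
As $|\varphi|=1$ on the imaginary axis, \eqref{eq:vN} gives the bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:cond}}\label{sec:proofcond}

The eigenvalues of $X(\alpha)$ are the reciprocals of the roots of $\varphi(w)=\alpha$. We show that Lemma~\ref{lem:crit} keeps these roots apart in the hyperbolic metric, which bounds the eigenvectors. The underlying function theory is classical: orthogonality for $|\alpha|=1$ is due to Clark \cite{Clark}, and the link between separation and conditioning to Shapiro and Shields \cite{SS}. A related use of critical values occurs in the theory of one-component inner functions, which originates in \cite{Cohn}.

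Away from the zeros of $\varphi$, define
\[
 \mv u(w):=(I-wX(0))^{-1}\mv e_1,\qquad R(w):=1/\varphi(w)=\varphi(-w)=1+w\,\mv e_1\T\mv u(w).
\]

\begin{lemma}\label{lem:vectors}
If $\varphi(w)=\alpha\notin\{0,1\}$, then $X(\alpha)\mv u(w)=w^{-1}\mv u(w)$. Furthermore,
\begin{align}
 (\overline{w'}+w)\,\mv u(w')^*\mv u(w)&=\overline{R(w')}R(w)-1,\label{eq:herm}\\
 (w-w')\,\mv u(w')\T J\mv u(w)&=R(w)-R(w').\label{eq:bilin}
\end{align}
\end{lemma}
\begin{proof}
If $\varphi(w)=\alpha$, then $w\ne0$ and $w\mv e_1\T\mv u(w)=(1-\alpha)/\alpha$, so $(I-wX(\alpha))\mv u(w)=\mv 0$ by \eqref{eq:Xalpha}.

Abbreviate $\mv u=\mv u(w)$ and $\mv v=\mv u(w')$. Substituting $\mv u=\mv e_1+wX(0)\mv u$ in $\overline{w'}\mv v^*\mv u$, and the analogous relation for $\mv v$ in $w\mv v^*\mv u$, gives
\[
 (\overline{w'}+w)\mv v^*\mv u=\overline{w'v_1}+wu_1+\overline{w'}w\,\mv v^*\bigl(X(0)+X(0)\T\bigr)\mv u .
\]
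This is \eqref{eq:herm}, because $X(0)+X(0)\T=\mv e_1\mv e_1\T$. Finally, $X(0)\T J=JX(0)$ implies that $\mv v\T J\mv u=\mv e_1\T(I-w'X(0))^{-1}(I-wX(0))^{-1}\mv e_1$, and \eqref{eq:bilin} follows from the resolvent identity.
\end{proof}

Taking limits in these identities and using \eqref{eq:logder}, we find
\begin{equation}\label{eq:limits}
 \mv u(w)\T J\mv u(w)=R'(w),\qquad \|\mv u(\iu y)\|^2=|R'(\iu y)|=1-\frac1{\Omega_s(\iu y)}>0,
\end{equation}
where the last expression equals $1$ at $y=0$.

Let $\E^{-2\eta_s}<|\alpha|\le1$ and $\alpha\ne\varphi(\infty)=(-1)^s$. The equation $\varphi(w)=\alpha$ has $s$ roots $w_j$. They lie in the open right half-plane if $|\alpha|<1$, and on the imaginary axis if $|\alpha|=1$. They are simple by Lemma~\ref{lem:crit} and \eqref{eq:limits}. Define
\[
 V(\alpha):=\Bigl[\mv u(w_j)\big/\sqrt{R'(w_j)}\Bigr]_{j=1}^s,\qquad \nu(\alpha):=\|V(\alpha)\|^2 .
\]
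By \eqref{eq:bilin} and \eqref{eq:limits}, $V\T JV=I$, so that $\nu=\|V\|\|V^{-1}\|$. The value of $\nu$ does not depend on the ordering of the roots or the choice of square roots. Since $V$ can locally be chosen holomorphic in $\alpha$, the function $\log\nu$ is continuous, and it is subharmonic in the open annulus. If $|\alpha|=1$, then \eqref{eq:herm} and \eqref{eq:limits} show that $V$ is unitary, so $\nu=1$. The next lemma lets us bound $\nu$ inside the annulus.

\begin{lemma}\label{lem:gram}
Let $w_1,\dots,w_s$ have positive real parts, and let $\Gamma_{jk}:=2\sqrt{\Re w_j\Re w_k}/(\bar w_j+w_k)$. Then $\|\Gamma\|\le2\E\max_j\sum_k|\Gamma_{jk}|^2$.
\end{lemma}
\begin{proof}
This is a form of the Carleson embedding theorem of Petermichl, Treil and Wick \cite{PTW}. We recall the argument in appendix~\ref{app:gram}.
\end{proof}

\begin{lemma}\label{lem:apriori}
If $|\alpha|=\E^{-\eta}$ with $0<\eta\le\eta_s$, then
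\[
 \nu(\alpha)\le2\E D(1+2\log D),\qquad D:=\frac{\pi\sinh\eta}{2\eta_s\sin\bigl(\pi\eta/(2\eta_s)\bigr)} .
\]
\end{lemma}
\begin{proof}
The function $(\varphi-\alpha)/(1-\bar\alpha\varphi)$ is a Blaschke product with zeros $w_j$. Differentiating it at $w_j$ gives
\begin{equation}\label{eq:delta}
 \delta_j:=\prod_{k\ne j}\frac{|w_j-w_k|}{|w_j+\bar w_k|}=\frac{2\Re w_j\,|\varphi'(w_j)|}{1-|\alpha|^2} .
\end{equation}
Write $\alpha=\E^{-\zeta}$. The roots are simple throughout the simply connected strip $0<\Re\zeta<2\eta_s$. Each $w_j$ therefore extends to a holomorphic map from this strip into the right half-plane, and the Schwarz--Pick lemma yields
\[
 \frac{|w_j'(\zeta)|}{\Re w_j(\zeta)}\le\frac{\pi}{2\eta_s\sin\bigl(\pi\eta/(2\eta_s)\bigr)} .
\]
Since $\varphi'(w_j)w_j'=-\alpha$, equation \eqref{eq:delta} reads $\delta_j=\Re w_j/(|w_j'|\sinh\eta)$. Hence $\delta_j\ge1/D$.

Equation \eqref{eq:delta} also gives $|R'(w_j)|=\delta_j(|\alpha|^{-2}-1)/(2\Re w_j)$. By \eqref{eq:herm}, the matrix $V^*V$ is therefore unitarily similar to $[\Gamma_{jk}/\sqrt{\delta_j\delta_k}]$, so $\nu\le D\|\Gamma\|$. Finally, $1-t\le\log(1/t)$ implies
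\[
 \sum_k|\Gamma_{jk}|^2=1+\sum_{k\ne j}\Bigl(1-\frac{|w_j-w_k|^2}{|w_j+\bar w_k|^2}\Bigr)\le1+2\log\frac1{\delta_j}\le1+2\log D,
\]
and Lemma~\ref{lem:gram} applies.
\end{proof}

\paragraph{The upper bound}
Lemma~\ref{lem:apriori} shows that $\nu$ is bounded on $\E^{-\eta_s}\le|\alpha|<1$. On the inner circle,
\[
 D=\E^{\eta_s}\cdot\frac{\pi(1-\E^{-2\eta_s})}{4\eta_s} .
\]
The fraction decreases in $\eta_s$ and is below $0.64$ at $\eta_s=\log3$. Thus $1+2\log D\le2\eta_s+0.108\le2.1\eta_s$, and $\nu\le1.05\,\pi\E\cdot\E^{\eta_s}<9\E^{\eta_s}$ on that circle.

The subharmonic function $\log\nu(\alpha)+(1+(\log9)/\eta_s)\log|\alpha|$ is therefore bounded above in the annulus, and non-positive on its boundary with the single exception of the point $(-1)^s$. Lindel\"of's maximum principle permits finitely many exceptional boundary points for subharmonic functions that are bounded above. It gives
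\begin{equation}\label{eq:sharp}
 \nu(\alpha)\le|\alpha|^{-1-(\log9)/\eta_s},\qquad\E^{-\eta_s}\le|\alpha|<1 .
\end{equation}
As $\eta_s\ge\log3$, this proves \eqref{eq:cond}. As $\eta_s\to\infty$, it also proves $\limsup_s\kappa_s(\alpha)\le1/|\alpha|$ for $0<|\alpha|<1$.

\paragraph{The lower bound}
Fix $\alpha=\E^{-\zeta}$. In the Legendre basis of $L^2(0,1)$, the infinite version of \eqref{eq:Xalpha} represents the compact operator
\[
 h\mapsto\int_0^th+\frac{\alpha}{1-\alpha}\int_0^1h .
\]
The matrices $X(\alpha)$, padded with zeros, converge to it in norm as $s\to\infty$. Its eigenfunctions $\E^{(\zeta+2\pi\iu j)t}$, $j\in\mathbb Z$, form a Riesz basis, and its eigenvalues $1/(\zeta+2\pi\iu j)$ are simple and isolated. Each spectral projection $\Pi_j$ is thus a norm limit of spectral projections of $X(\alpha)$. Consequently, for all $n$ and $0<\tau<1$,
\[
 \Bigl\|\sum_{|j|\le n}\E^{2\pi\iu j\tau}\Pi_j\Bigr\|\le\liminf_{s\to\infty}\kappa_s(\alpha).
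\]
As $n\to\infty$, these sums converge strongly to the cyclic shift by $\tau$ conjugated with multiplication by $\E^{\zeta t}$. That operator translates a function supported in $(0,\tau)$ and multiplies it by $\E^{\zeta(1-\tau)}$. Its norm is at least $|\alpha|^{-(1-\tau)}$, and letting $\tau\to0$ completes the proof. \qed

\section{Proofs of Theorems~\ref{thm:conv} and~\ref{thm:inexact}}\label{sec:proofconv}

Let $U:=\frac12\mv e_1$ for Gauss and $U:=[\frac12\mv e_1,\ \sqrt\theta\mv e_s]$ for Radau methods. Then $\|U\|\le1$ and $X=\tilde X+UU\T$. With $G:=U\T ZP^{-1}$ and $H:=GU$, we have
\begin{equation}\label{eq:lowrank}
 \cA P^{-1}=I+UG,\qquad (I-\omega\cA P^{-1})U=U\bigl(I-\omega(I+H)\bigr).
\end{equation}
A residual in the range of $U$ thus stays there, and we first study its evolution.

\begin{lemma}\label{lem:contract}
We have $\|I-\omega(I+H)\|\le\rho$ and $\|G\|\le5s$.
\end{lemma}
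\begin{proof}
By \eqref{eq:vN} and continuity, it suffices to take $Z=z=\iu y$ with $y\ne0$. We set up the calculation for Radau methods, with $\theta=1/(4s-2)$; the Gauss case is obtained by taking $g_2=0$ and discarding $h_2$.

For $\mv g\in\mathbb C^2$, put $\mv v:=zP^{-1}U\mv g$ and $\mv h:=U\T\mv v=H\mv g$. Multiplying $(z^{-1}+\tilde X)\mv v=U\mv g$ by $\mv v^*$ and taking real parts gives
\begin{equation}\label{eq:energy}
 \Re(\mv h^*\mv g)=|h_1|^2 .
\end{equation}
For Gauss methods this means $|g_1-2h_1|=|g_1|$, so that $|g_1-\frac23(g_1+h_1)|=\frac13|g_1|$.

Now define $a_0:=(g_1+h_1)/2$ and $a_1:=a_0-v_1=(g_1-3h_1)/2$. Then
\begin{equation}\label{eq:twoport}
 (z^{-1}+X(0))\mv v=a_0\mv e_1+g_2\sqrt\theta\mv e_s .
\end{equation}
Write the solution of this equation as $\mv v=a_0\mv v^{(1)}+g_2\mv v^{(2)}$. We have $\mv v^{(1)}=z\mv u(-z)$, and Cramer's rule gives
\[
 v^{(2)}_k=\sqrt\theta\,z\,\frac{Q_{k-1}(z)}{Q_s(z)}\prod_{i=k}^{s-1}(z\xi_i)=\sqrt{4k-2}\,\frac{B_{k-1}(z)}{B_s(z)} .
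\]
From \eqref{eq:limits}, Lemma~\ref{lem:product} and $\mu_{s,k+1}\le4N\mu_{s,k}$, we get
\begin{equation}\label{eq:columns}
 \|\mv v^{(1)}\|^2=y^2\frac{\Omega_s(\iu y)-1}{\Omega_s(\iu y)}\le4N\le8s^2,\qquad |v_k^{(2)}|^2\le4k-2,\qquad\|\mv v^{(2)}\|^2\le2s^2 .
\end{equation}
With $\gamma_1:=v_1^{(2)}$, $\gamma_2:=\sqrt\theta v_s^{(1)}$ and $q:=\sqrt\theta v_s^{(2)}$, it follows that $|q|\le1$ and
\begin{equation}\label{eq:scatter}
 a_1=\varphi a_0-\gamma_1g_2,\qquad h_2=\gamma_2a_0+qg_2,
\end{equation}
where $\varphi=\varphi(z)$ has modulus one.

Multiplying \eqref{eq:twoport} by $\mv v^*$ and taking real parts shows that the expressions in \eqref{eq:scatter} satisfy $|a_1|^2=|a_0|^2+2\Re(\bar h_2g_2)$ for arbitrary $a_0$ and $g_2$. Comparing coefficients gives $\gamma_2=-\varphi\bar\gamma_1$ and $|\gamma_1|^2=2p$, where $p:=\Re q$. Hence
\[
 h_2=\iu(\Im q)g_2+\tfrac12\gamma_2(a_0+\bar\varphi a_1).
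\]
Moreover, $(|a_0|+|a_1|)^2\le\frac43(3|a_0|^2+|a_1|^2)=\frac43(|g_1|^2+3|h_1|^2)$. Using $(\Im q)^2\le1-p^2$ and the Cauchy--Schwarz inequality, we obtain
\[
 |h_2|^2\le\Bigl(\tfrac67(1-p^2)+\tfrac23p\Bigr)\Bigl(\tfrac76|g_2|^2+|g_1|^2+3|h_1|^2\Bigr)\le\tfrac76\|\mv g\|^2+3|h_1|^2,
\]
because the first factor is at most $\frac67+\frac7{54}<1$. Together with \eqref{eq:energy}, this yields the Radau bound
\[
 \bigl\|\mv g-\tfrac13(\mv g+\mv h)\bigr\|^2=\tfrac19\bigl(4\|\mv g\|^2-3|h_1|^2+|h_2|^2\bigr)\le\tfrac{31}{54}\|\mv g\|^2 .
\]

It remains to bound $G$. From $3a_0+a_1=2g_1$ and \eqref{eq:scatter}, we have $(3+\varphi)a_0=2g_1+\gamma_1g_2$, so $|a_0|\le|g_1|+|g_2|/\sqrt2$. By \eqref{eq:columns},
\[
 \|\mv v\|\le\sqrt8\,s|g_1|+(2+\sqrt2)s|g_2|\le5s\|\mv g\| .
\]
Finally, $\tilde X\T=J\tilde XJ$, and $JU$ differs from $U$ only in the signs of its columns. Thus $\|G\|=\|zP^{-1}U\|\le5s$.
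\end{proof}

We also need stability estimates that are uniform in $s$. Write $\mathcal D:=\|\mv y_0\|+\|\mv f\|$, and let $\mv k:=\mv f-Z\mv x$ for the solution $\mv x$ of \eqref{eq:sys}.

\begin{lemma}\label{lem:stab}
We have $\|\cA^{-1}U\|\le\sqrt2$ and $\|U\T\mv k\|\le\sqrt2\,\mathcal D$. For all $\mv g$ and $\mv d$,
\begin{equation}\label{eq:endpoint}
 \|\mv e_1\T Z\cA^{-1}(U\mv g+\mv d)\|\le2\|\mv g\|+10s\|\mv d\| .
\end{equation}
\end{lemma}
\begin{proof}
We first show that $\|\cA^{-1}X\|\le2$, using the weight $1/t$ familiar from the coercivity theory of Runge--Kutta methods \cite[section IV.14]{HW}. Both Radau families have the same $X$, so we may assume that the method is a collocation method. For $\mv y_0=\mv 0$, the collocation polynomial is $t\mv p(t)$ with $\deg\mv p<s$, and
\[
 (t\mv p)'(c_i)+c_iZ\mv p(c_i)=\mv F_i .
\]
Take real inner products with $b_i\mv p(c_i)$ and sum over $i$. The quadrature is exact up to degree $2s-2$, so
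\[
 \tfrac12\|\mv p\|_{L^2}^2+\tfrac12\|\mv p(1)\|^2=\Re\int_0^1\mv p^*(t\mv p)'\,\mathrm dt\le\|\mv f\|\|\mv p\|_{L^2} .
\]
Hence $\|\cA^{-1}X\mv f\|\le\|\mv p\|_{L^2}\le2\|\mv f\|$. Next,
\[
 \cA^{-1}X+(\cA^{-1}X)^*=\cA^{-1}\bigl(X+X\T+XX\T(Z+Z^*)\bigr)\cA^{-*},
\]
and $X+X\T$ dominates both $\mv e_1\mv e_1\T$ and $2UU\T$. Therefore $\|\cA^{-1}\mv e_1\|\le2$ and $\|\cA^{-1}U\|\le\sqrt2$. In particular, $\|\mv x\|\le2\mathcal D$.

Since $\mv x=\mv e_1\mv y_0+X\mv k$, we have
\[
 \|\mv f\|\|\mv x\|\ge\Re(\mv k^*\mv x)=\Re(\mv k_1^*\mv y_0)+\tfrac14\|\mv k_1\|^2+\|U\T\mv k\|^2\ge\|U\T\mv k\|^2-\|\mv y_0\|^2,
\]
which gives $\|U\T\mv k\|^2\le2\mathcal D^2$.

For $\mv u=P^{-1}U\mv g$, we find $\Re(\mv g^*H\mv g)=\Re(\mv u^*Z\mv u)+\frac14\|Z\mv u_1\|^2\ge0$. Both $(I+H)^{-1}$ and $(I+H)^{-1}H$ are therefore contractions. By \eqref{eq:lowrank}, $U\T Z\cA^{-1}=(I+H)^{-1}G$. The first block row of this matrix is $\frac12\mv e_1\T Z\cA^{-1}$, so \eqref{eq:endpoint} follows from Lemma~\ref{lem:contract}.
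\end{proof}

\paragraph{Exact solves}
The relation $\mv x=\mv e_1\mv y_0+\tilde X\mv k+UU\T\mv k$ shows that $P(\mv x-\mv x^0)=UU\T\mv k$. By \eqref{eq:lowrank}, $\mv r^m=U\mv g^m$ with
\[
 \mv g^0=(I+H)U\T\mv k,\qquad\mv g^{m+1}=\bigl(I-\omega(I+H)\bigr)\mv g^m .
\]
Lemma~\ref{lem:contract} gives $\|I+H\|\le(1+\rho)/\omega\le5.28$, so $\|\mv g^m\|\le7.5\rho^m\mathcal D$. Now
\[
 \mv x-\mv x^m=\cA^{-1}\mv r^m,\qquad\mv y_1^m-\mv y_1=\mv e_1\T Z\cA^{-1}\mv r^m,
\]
and Lemma~\ref{lem:stab} proves Theorem~\ref{thm:conv}. \qed

\paragraph{Inexact solves}
Inner errors move the residual out of the range of $U$, so we measure it in the norm
\[
 \|\mv r\|_\star:=\inf\bigl\{\|\mv g\|+20s\|\mv d\|:\ \mv r=U\mv g+\mv d\bigr\}\ge\|\mv r\| .
\]
By \eqref{eq:lowrank},
\[
 (I-\omega\cA P^{-1})(U\mv g+\mv d)=U\bigl[(I-\omega(I+H))\mv g-\omega G\mv d\bigr]+(1-\omega)\mv d .
\]
Lemma~\ref{lem:contract} thus bounds the $\star$-norm of $I-\omega\cA P^{-1}$ by $\max\{\rho,1-\frac34\omega\}\le0.76$. Similarly, $\|\cA P^{-1}\mv d\|_\star\le25s\|\mv d\|$.

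By Theorem~\ref{thm:cond}, the inexact algorithm maps an input $\mv r$ to $P^{-1}(\mv r+\mv d)$ with $\|\mv d\|\le27\varepsilon\|\mv r\|$. Consequently,
\[
 \|\mv r^{m+1}\|_\star\le(0.76+675\,\omega s\varepsilon)\|\mv r^m\|_\star\le0.81\|\mv r^m\|_\star .
\]
Since $\|\tilde X\|\le\frac14+2\xi_1<1$, the first residual satisfies $\|\mv r^0\|_\star\le(7.5+675s\varepsilon)\mathcal D\le8\mathcal D$. Finally, \eqref{eq:endpoint} gives $\|\mv y_1^m-\mv y_1\|\le2\|\mv r^m\|_\star$, which proves Theorem~\ref{thm:inexact}. \qed

\section{Conclusions}\label{sec:concl}

For dissipative linear problems, the stages of Gauss and Radau methods can be decoupled at arbitrary order without loss of conditioning or convergence speed. Our contributions are the following.
\begin{itemize}
\item The alpha-periodic Gauss matrix has eigenvector condition number at most $|\alpha|^{-3}$ for all $s$ when $1/3\le|\alpha|<1$, with the exact limit $|\alpha|^{-1}$ as $s\to\infty$.
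\item One preconditioner serves both families. Its convergence factors are bounded independently of $s$, $\Delta t$ and $K$, and inner tolerances of order $1/s$ suffice.
\item For Gauss methods, stationary iterations with real shifts and polynomially bounded parameters need at least a constant times $s/\log s$ rounds on oscillatory problems.
\item All stages of any number of Gauss steps can be decoupled at once, again with uniform bounds.
\end{itemize}

These results count shifted solves. The cost of each solve depends on $K$ and on the shift, and it can be substantial for wave problems. We have not optimized the constants or tested the method numerically. Lobatto methods, several simultaneous Radau steps, and Newton systems with a different Jacobian in each stage are not covered and would be natural next cases.

\appendix
\section{Proofs of the auxiliary results}

\subsection{Proof of Lemma~\ref{lem:product}}\label{app:product}

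Equation \eqref{eq:product} is a classical product formula for Bessel polynomials (see \cite{Carlitz}); we include a proof. Let $p_k(z):=z^kB_k(z)$. Comparing coefficients shows that
\[
 p_k-2p_k'=zp_{k-1},\qquad p_k'-p_k''=kp_{k-1}.
\]
Let $\mathcal L:=w^2(\partial_w^2-\partial_w)$ and $T_k:=(ww')^{-k}p_k(w+w')$. These relations give
\[
 \mathcal LT_k=k(k+1)T_k+kT_{k-1},
\]
and the powers $w^{-k}$ obey the same recursion. We have $B_s(w)=\sum_kd_kw^{-k}$, where $d_k=(s+k)!/(k!(s-k)!)$ satisfies $(k+1)d_{k+1}=(N-k(k+1))d_k$. Hence $B_s$ is, up to a scalar, the only polynomial in $1/w$ that solves $\mathcal LB=NB$.

The sum $\sum_kd_kT_k$ is a polynomial in $1/w$ that solves the same equation, and its constant term is $B_s(w')$. It therefore equals $B_s(w)B_s(w')$. Since $\mu_{s,k}=d_k(2k)!/k!$, this is \eqref{eq:product}.

Setting $(w,w')=(z,-z)$ gives the formula for $\Omega_s$. Next, set $(w,w')=(z+t,-z+t)$ and differentiate at $t=0$. As $Q_k'(0)=1/2$ for $k\ge1$, we find
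\[
 B_s'(z)B_s(-z)+B_s(z)B_s'(-z)=\Omega_s(z)-1 .
\]
Dividing by $\Omega_s(z)$ and using \eqref{eq:phi} completes \eqref{eq:logder}. \qed

\subsection{Proof of Lemma~\ref{lem:crit}}\label{app:crit}

Let $t_k:=\mu_{s,k}(4N)^{-k}$ and define $\eta_s$ by $\E^{2\eta_s}:=\max\{9,\sum_{k=0}^st_k\}$. Each $t_k$ is non-decreasing in $s$ and tends to $\binom{2k}k4^{-k}$. These limits have a divergent sum, so $\eta_s\to\infty$.

Suppose that $\Re w>0$, $\varphi'(w)=0$ and $\varphi(w)\ne0$. By \eqref{eq:logder}, $\Omega_s(w)=1$, and \eqref{eq:phi} gives $|\varphi(w)|=|B_s(w)|^{-2}$. The number $\chi:=-w^{-2}$ is a root of $\sum_{k=1}^s\mu_{s,k}\chi^{k-1}$, so $s\ge2$.

By the Enestr\"om--Kakeya theorem, $|\chi|\ge\min_k\mu_{s,k}/\mu_{s,k+1}\ge1/(4N)$. Also $|\arg\chi|\ge\pi/(s-1)$, since otherwise all terms of the sum would lie in a sector of opening less than $\pi$. In terms of $w$,
\[
 |w|\le2\sqrt N,\qquad\frac{\Re w}{|w|}\ge\sin\frac{\pi}{2s-2} .
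\]
Now use \eqref{eq:product} with $w'=\bar w$. Each $Q_k$ has degree $k$ and positive coefficients, so $|w|^{-2k}Q_k(2\Re w)$ is non-increasing in $|w|$ and non-decreasing in $\Re w/|w|$. Thus
\[
 |B_s(w)|^2\ge\sum_{k=0}^st_kQ_k(2x_s)\ge\sum_{k=0}^st_k,\qquad x_s:=2\sqrt N\sin\frac{\pi}{2s-2}.
\]
It remains to check that $|B_s(w)|^2\ge9$.
\begin{itemize}
\item For $s\ge5$, the bound $\sin x\ge0.97x$ on $[0,\pi/8]$ gives $x_s\ge0.97\pi>3$. We use the values of $t_k$ at $s=5$ and those of $Q_k(6)$, for $k\le4$:
\[
 |B_s(w)|^2\ge1+\tfrac12\cdot4+\tfrac7{20}\cdot7+\tfrac7{30}\cdot\tfrac{47}5+\tfrac{49}{400}\cdot\tfrac{56}5>9.01 .
\]
\item For $s\in\{3,4\}$, we have $x_s\ge\sqrt{20}>4.4$. The values of $t_k$ at $s=3$ and lower bounds on $Q_k(8.8)$ give
\[
 |B_s(w)|^2\ge1+\tfrac12\cdot5.4+\tfrac5{16}\cdot11.8+\tfrac{25}{192}\cdot18.8>9.8 .
\]
\item For $s=2$, the only such point is $w=\sqrt{12}$, where $B_2(w)=2+\sqrt3>3$. \qed
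\end{itemize}

\subsection{Proof of Lemma~\ref{lem:gram}}\label{app:gram}

We follow the potential argument of \cite{PTW}, which rests on a lemma of Uchiyama. Put $z_j:=(w_j-1)/(w_j+1)$ and $\sigma:=\max_j\sum_k|\Gamma_{jk}|^2$. Up to a diagonal unitary similarity, $\Gamma$ is the Gram matrix of the normalized reproducing kernels at the $z_j$ in the Hardy space $H^2$ of the unit disk $\mathbb D$. It therefore suffices to prove, for $f$ holomorphic near $\overline{\mathbb D}$, that
\begin{equation}\label{eq:embed}
 \sum_j(1-|z_j|^2)|f(z_j)|^2\le2\E\sigma\|f\|_{H^2}^2 .
\end{equation}
Let $m_j(z):=(z_j-z)/(1-\bar z_jz)$, $\psi:=\sum_j(|m_j|^2-1)$ and $u:=\E^{\psi/\sigma}|f|^2$. Then $\psi$ vanishes on the unit circle, $\psi(z_j)\ge-\sigma$, and $\Delta u\ge u\Delta\psi/\sigma=(4u/\sigma)\sum_j|m_j'|^2$. Green's formula and $\log(1/|z|)\ge(1-|z|^2)/2$ give
\[
 \|f\|_{H^2}^2\ge\frac1{2\pi}\int_{\mathbb D}\Delta u\,\log\frac1{|z|}\,\mathrm dA\ge\frac1{\pi\sigma}\sum_j\int_{\mathbb D}u\,|m_j'|^2(1-|z|^2)\,\mathrm dA .
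\]
After the substitution $z=m_j(\zeta)$, the $j$th integral becomes
\[
 (1-|z_j|^2)\int_{\mathbb D}\frac{u(m_j(\zeta))}{|1-\bar z_j\zeta|^2}(1-|\zeta|^2)\,\mathrm dA\ge\frac\pi2(1-|z_j|^2)u(z_j),
\]
because the quotient has a subharmonic logarithm and is thus subharmonic. Since $u(z_j)\ge|f(z_j)|^2/\E$, this proves \eqref{eq:embed}. \qed

\subsection{Proof of Proposition~\ref{prop:real}}\label{app:real}

Let $\Phi(z)$ be the value $y_1^m$ obtained for $Z=z$. It is a rational function whose poles lie on the negative real axis. For $|\arg z|\le3\pi/4$ and $\lambda>0$, we have $|1+\lambda z|\ge\max\{1,\lambda|z|\}/\sqrt2$. Hence
\[
 \|(I+z\widehat X)^{-1}\|\le\sqrt2\Lambda,\qquad\|z(I+z\widehat X)^{-1}\|\le\sqrt2\Lambda^2 .
\]
Since $\|X\|\le2$, multiplying \eqref{eq:iter} by $z$ and using induction shows that $|\Phi|\le\E^\tau$ in this sector, where $\tau:=C_0m\log\Lambda\ge1$ and $C_0$ is an absolute constant.

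By hypothesis, $|\Phi-\varphi|\le1/2$ on the imaginary axis, so $|\Phi|\le3/2$ in the right half-plane. The three-lines theorem in the variable $\log z$ gives
\[
 |\Phi(z)|\le\tfrac32\exp\Bigl(\tfrac{4\tau}\pi\bigl(\arg z-\tfrac\pi2\bigr)\Bigr),\qquad\tfrac\pi2\le\arg z\le\tfrac{3\pi}4 .
\]
For $s/2\le y\le s$, it follows that $|\Phi|\le3\E/2$ on the disk of radius $s/(4\tau)$ around $\iu y$. Cauchy's estimate yields $|\Phi'(\iu y)|\le6\E\tau/s$. As $|\Phi(\iu y)|\ge1/2$, the argument of $\Phi(\iu y)$ changes by at most $6\E\tau$ over this interval.

On the same interval, $\Omega_s(\iu y)\ge1+2N/y^2\ge3$. By \eqref{eq:logder}, the argument of $\varphi(\iu y)$ therefore changes by at least $s/3$. Since $|\arg(\Phi/\varphi)|\le\pi/6$ throughout, we conclude that $s/3\le6\E\tau+\pi/3\le(6\E+\pi/3)\,C_0\,m\log\Lambda$. \qed

\end{document}
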